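\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\numberwithin{equation}{section}

\title[Extension theorem via torus actions]{Extension of differential forms on $F$-pure singularities via torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
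\newcommand{\mumax}{\mu_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $(X,B)$ be an $F$-pure pair over a perfect field of positive characteristic.
We prove that a failure of the logarithmic extension theorem never originates at a point that is \'etale locally fixed by a nontrivial torus action.
This holds for differential forms and covariant tensors of all degrees, in every dimension and characteristic, and the proof uses no resolution of singularities.
As a consequence, the logarithmic extension theorem holds for $F$-pure pairs with a torus action of complexity at most one, for isolated $F$-pure singularities with a nontrivial $\Gm$-action, for Schubert varieties, and for closures of conjugacy classes of nilpotent matrices.
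\end{abstract}

\maketitle

\section{Introduction}

A differential form on the smooth locus of a normal variety $X$ is a rational form on every birational model of $X$.
The extension problem asks whether its poles along exceptional divisors are at worst logarithmic.
We consider this problem for forms and, more generally, for covariant tensors.

\begin{defn}\label{def:ext}
Let $X$ be a normal variety over a perfect field and $B$ a reduced divisor on $X$.
We say that $(X,B)$ satisfies the \textit{logarithmic extension theorem for tensors} if
\[
f_{*}\Omega^{[\otimes m]}_Y(\log f^{-1}_{*}B+E)=\Omega^{[\otimes m]}_X(\log B)
\]
for all $m\geq 0$ and all proper birational morphisms $f\colon Y\to X$ with $Y$ normal.
Here $E$ is the reduced exceptional divisor and $[\otimes m]$ denotes the reflexive tensor power.
The \textit{logarithmic extension theorem for forms} is the same statement for reflexive exterior powers.
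It follows from the statement for tensors.
\end{defn}

Over the complex numbers, the theorem for forms holds for log canonical pairs \cite{GKKP}; see also \cite{Flenner,KS21}.
In characteristic $p>0$, the counterpart of log canonicity is $F$-purity.
Following the work of Graf \cite{Graf} on surfaces, Kawakami \cite{Kaw22} showed that the surjectivity of the reflexive Cartier operator implies logarithmic extension.
He deduced the theorem for forms on locally $F$-liftable pairs, such as linearly reductive quotients.
Kawakami--Sato \cite{KS25} treated one-forms on strongly $F$-regular varieties, and Kawakami--Witaszek \cite{KW26} treated $m$-forms, $m\geq2$, on $(m-1)$-$F$-rational singularities.

Recently, Kawakami \cite[Theorems A and D]{Kaw26} proved logarithmic extension for $(d-1)$-forms on $F$-pure pairs of dimension $d$, and showed that it can fail in every degree $1\leq i\leq d-2$.
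He also gave strongly $F$-regular counterexamples in every characteristic.
Thus a theorem in all degrees needs a hypothesis beyond $F$-purity.
However, $F$-liftability is a severe one.
For instance, it fails for ordinary double points of dimension at least four (see \cite[Subsection 1.4.2]{Kaw26}).

In this paper, we show that local torus symmetry is a sufficient additional hypothesis.

\subsection{Fixed points of torus actions}
By a point we mean a point of the scheme, not necessarily closed.

\begin{defn}\label{def:Gm-point}
A point $\eta\in X$ is a \textit{$\Gm$-point} of $(X,B)$ if there exist a normal affine variety $X_1$ with a nontrivial $\Gm$-action, a $\Gm$-stable reduced divisor $B_1$ on $X_1$, and a point $\xi$ of the fixed locus, such that $(X,B,\eta)$ and $(X_1,B_1,\xi)$ have a common \'etale neighborhood.
\end{defn}

The action is not required to be contracting, and its weights may be divisible by $p$.
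We say that logarithmic extension \textit{holds at $\eta$} if it holds along all divisors over $X$ with center $\eta$ (see Definition \ref{def:at a point}).

\begin{theo}\label{Introthm:main}
Let $X$ be a normal variety over a perfect field of positive characteristic and $B$ a reduced divisor on $X$ such that $(X,B)$ is $F$-pure.
\begin{enumerate}
\item[\textup{(1)}] Let $\eta$ be a $\Gm$-point of $(X,B)$. If logarithmic extension for tensors (resp.~forms) holds at every proper generization of $\eta$, then it holds at $\eta$.
\item[\textup{(2)}] If every point outside the log smooth locus is a $\Gm$-point, then $(X,B)$ satisfies the logarithmic extension theorem for tensors, and hence for forms of all degrees.
\end{enumerate}
\end{theo}

The hypothesis of (2) is automatic when the torus is larger than the singular locus.

\begin{theo}\label{Introthm:torus}
Let $(X,B)$ be as in Theorem \ref{Introthm:main}, over an algebraically closed field.
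Let a torus $T$ act faithfully on $X$ preserving $B$, and suppose that the non-log smooth locus $Z$ of $(X,B)$ satisfies $\dim Z<\dim T$.
Then $(X,B)$ satisfies the logarithmic extension theorem for tensors.
In particular, this is the case if
\begin{enumerate}
\item[\textup{(1)}] $\dim T\geq \dim X-1$, or
\item[\textup{(2)}] $Z$ is finite and $T$ is nontrivial.
\end{enumerate}
\end{theo}

\begin{rem}\,
\begin{enumerate}
\item[\textup{(1)}] The inequality in Theorem \ref{Introthm:torus} cannot be weakened to $\dim Z\leq\dim T$; see Example \ref{eg:sharp}.
\item[\textup{(2)}] $F$-purity cannot be dropped, since there are cones over smooth projective varieties on which one-forms do not extend logarithmically (see \cite[Section 4]{Kaw22}).
\item[\textup{(3)}] Logarithmic poles must be allowed, even for toric surfaces \cite[Example 10.2]{Graf}.
\end{enumerate}
\end{rem}

\subsection{Schubert varieties and nilpotent orbit closures}
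In Theorem \ref{Introthm:main}, the torus action may vary from point to point.
This gives the extension theorem for the following singularities, with no restriction on the characteristic.

\begin{theo}\label{Introthm:Schubert}
Over an algebraically closed field of positive characteristic, the following pairs satisfy the logarithmic extension theorem for tensors:
\begin{enumerate}
\item[\textup{(1)}] $(X,B)$, where $X\subset G/P$ is a Schubert variety for a connected reductive group $G$ and a reduced parabolic subgroup $P$, and $B$ is a reduced sum of Schubert divisors of $X$, possibly zero;
\item[\textup{(2)}] $(X,0)$, where $X$ is the closure of a conjugacy class of nilpotent $n\times n$ matrices.
\end{enumerate}
\end{theo}

Generic determinantal varieties are open subsets of Schubert varieties, so they are covered by (1).

\subsection{Tensors on graded \texorpdfstring{$F$}{F}-pure rings}
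To prove Theorem \ref{Introthm:main}, we twist a valuation by the torus action until its center leaves the fixed locus.
This changes the order of a homogeneous tensor by a multiple of its weight.
If the functions have weights of both signs, then we can always twist in the favorable direction, and $F$-purity is not needed.
Otherwise, we need the following theorem, in which the singular locus is arbitrary.

\begin{theo}\label{Introthm:graded}
Let $R=\bigoplus_{n\geq0}R_n$ be a normal graded domain of finite type over a perfect field of positive characteristic, with $R_+\coloneqq\bigoplus_{n>0}R_n\neq0$.
Let $B$ be a $\Gm$-stable reduced divisor on $X=\Spec R$ such that $(X,B)$ is $F$-pure at the prime ideal $R_+$.
Then
\[
H^0\bigl(X,\Omega_X^{[\otimes m]}(\log B)\bigr)_n=0\qquad\text{for all $m\geq0$ and $n<0$.}
\]
\end{theo}

The closest earlier results are Petrov's Akizuki--Nakano vanishing for smooth projective $F$-split varieties \cite[Corollary 4.10]{Petrov}, and the vanishing of negatively twisted reflexive forms in \cite[Theorem E]{Kaw26}.
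In arbitrary dimension, the latter concerns forms of degree $d-1$ and, in the globally $F$-regular case, of degree one.

Our proof uses slopes.
A tensor of negative weight yields a subspace of positive degree in the cotangent space over the perfect closure of the function field.
We use the Frobenius splitting twice: first to descend this subspace to the function field, and then to rule out the foliation that it defines.
Producing foliations from destabilizing subsheaves goes back to Miyaoka \cite{Miyaoka}; see Langer \cite{Langer} for positive characteristic.
Our estimate for tensor products is the argument of Ramanan--Ramanathan \cite{RR}.
Twisting valuations by a torus is a standard device, used for instance in K-stability \cite{Li}.

\subsection{Further discussion}
We do not decide whether forms of all degrees extend on an isolated $F$-pure singularity without a torus action.
Nor does our method give the surjectivity of the reflexive Cartier operators in the situation of Theorem \ref{Introthm:main}.

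\section{Preliminaries}

\subsection{Notation and terminology}
We fix a perfect field $k$ of characteristic $p>0$.
Varieties are integral, separated, and of finite type over $k$.
A \textit{pair} $(X,B)$ consists of a normal variety and a reduced divisor.
Its \textit{log smooth locus} $j\colon U\hookrightarrow X$ is the locus where $X$ is smooth and $B$ has simple normal crossings.
The complement of $U$ has codimension at least two.
We set
\[
\Omega_X^{[\otimes m]}(\log B)\coloneqq j_*\bigl(\Omega^1_U(\log B)^{\otimes m}\bigr),\qquad
\Omega_X^{[m]}(\log B)\coloneqq j_*\Omega^m_U(\log B),
\]
and call their sections \textit{tensors} and \textit{forms} on $(X,B)$.
These sheaves are coherent and commute with \'etale pullback.
For a free module $M$, antisymmetrization identifies $\bigwedge^mM$ with a direct summand of $M^{\otimes m}$.
In this way we regard forms as tensors.

The pair $(X,B)$ is \textit{$F$-pure at $\eta$} if $\sO_X\to F_*\sO_X((p-1)B)$ splits at $\eta$, and \textit{$F$-pure} if this holds at every point.
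The condition is open and \'etale local.
An additive map $\varphi\colon K\to K$ of a field is \textit{$p^{-1}$-linear} if $\varphi(f^pg)=f\varphi(g)$ for all $f,g\in K$.
If $(\sO,\m)$ is a discrete valuation ring with fraction field $K$, then $\varphi(\m^{1-p})\subset\sO$ is equivalent to $\varphi(\m)\subset\m$.

\subsection{Valuations of tensors}
Let $K$ be a finitely generated extension of $k$ of transcendence degree $d$.
A valuation $v\colon K^\times\to\Q$ over $k$ is \textit{divisorial} if it is a positive multiple of $\ord_E$ for a prime divisor $E$ on a normal model $Y$ of $K$.
By Zariski's lemma, it is equivalent to require that $v$ be nontrivial and that its residue field have transcendence degree $d-1$.

For a divisorial or trivial valuation $v$, let $\Lambda_v\subset\Omega^1_K$ be the $\sO_v$-submodule generated by all $\dlog f=df/f$ with $f\in K^\times$.
It is free of rank $d$: in the divisorial case, it is the stalk of $\Omega^1_Y(\log E)$ at the generic point of $E$.
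For $0\neq\theta\in(\Omega^1_K)^{\otimes m}$, we set
\[
v(\theta)\coloneqq\max\{v(g)\mid g\in K^\times,\ \theta\in g\Lambda_v^{\otimes m}\},
\]
and we set $v(0)=\infty$.
This is an additive version of Temkin's K\"ahler seminorm \cite{Temkin}.

\begin{lem}\label{lem:valuations}
Let $K\subset L$ be finitely generated extensions of $k$, let $\theta\in(\Omega^1_K)^{\otimes m}$, and let $\theta_L$ be its image in $(\Omega^1_L)^{\otimes m}$.
\begin{enumerate}
\item[\textup{(1)}] If $w$ is a divisorial or trivial valuation of $L$, then so is $v\coloneqq w|_K$, and $w(\theta_L)\geq v(\theta)$.
\item[\textup{(2)}] Let $L=K(t)$ with $t$ transcendental, let $v$ be a divisorial or trivial valuation of $K$, and let $c\in\Q$.
Define $w$ by $w(\sum g_jt^j)=\min_j(v(g_j)+jc)$.
Then $w$ is divisorial or trivial, and
$\Lambda_w=(\Lambda_v\otimes\sO_w)\oplus\sO_w\dlog t$.
In particular, $w(\theta_L)=v(\theta)$.
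\end{enumerate}
\end{lem}
\begin{proof}
In (1), the transcendence degree of the residue field extension is at most that of $L/K$.
Hence $v$ is divisorial unless it is trivial.
The inequality holds because $\Lambda_v$ maps into $\Lambda_w$.

In (2), the first assertion is clear if $v$ is trivial.
Otherwise, some $t^N/g$ with $N>0$ and $g\in K^\times$ has value zero, and its residue is transcendental over the residue field of $v$. Thus $w$ is divisorial.
For $0\neq h=\sum g_jt^j$, we have
\[
\dlog h=\sum_{g_j\neq0}\frac{g_jt^j}{h}(\dlog g_j+j\dlog t),
\]
and the coefficients lie in $\sO_w$. This gives the description of $\Lambda_w$.
\end{proof}

\begin{defn}\label{def:at a point}
Let $(X,B)$ be a pair and $\eta\in X$.
\textit{Logarithmic extension for tensors holds at $\eta$} if $v(\theta)\geq0$ for all $m\geq0$, all $\theta\in\Omega_X^{[\otimes m]}(\log B)_\eta$, and all divisorial or trivial valuations $v$ with center $\eta$.
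We define logarithmic extension for forms at $\eta$ in the same way.
\end{defn}

\begin{lem}\label{lem:local}
The following statements hold both for tensors and for forms.
\begin{enumerate}
\item[\textup{(1)}] Logarithmic extension holds at every log smooth point.
\item[\textup{(2)}] A pair satisfies the logarithmic extension theorem if and only if logarithmic extension holds at each of its points.
\item[\textup{(3)}] Let $\pi\colon X'\to X$ be an \'etale morphism of normal varieties and $\eta'\in X'$. Logarithmic extension holds for $(X',\pi^{*}B)$ at $\eta'$ if and only if it holds for $(X,B)$ at $\eta\coloneqq\pi(\eta')$.
\end{enumerate}
\end{lem}
\begin{proof}
At a log smooth point $\eta$, the module $\Omega^1_X(\log B)_\eta$ is generated by elements $\dlog f$ and $df=f\dlog f$ with $f\in\sO_{X,\eta}$. This proves (1).
Statement (2) follows because membership in a reflexive sheaf is checked in codimension one, and every divisorial valuation with a center on $X$ comes from a divisor on a proper birational normal model.

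For (3), the tensors at $\eta'$ are generated over $\sO_{X',\eta'}$ by pullbacks of tensors at $\eta$, and likewise for forms.
Hence the ``if'' direction follows from Lemma \ref{lem:valuations} (1).
Conversely, let $E$ be a prime divisor with center $\eta$ on a normal birational model $Y\to X$.
There is a point of $Y\times_XX'$ lying over both $\eta'$ and the generic point of $E$.
It is the generic point of a prime divisor $E'$ with center $\eta'$.
Since $Y\times_XX'\to Y$ is \'etale, we have $\ord_{E'}(\pi^*\theta)=\ord_E(\theta)$ for every tensor $\theta$.
\end{proof}

\subsection{Slopes over the perfect closure}

\begin{conv}\label{conv:weights}
Let $Y$ be a normal variety with function field $K$.
Let $\Sigma$ be a set of prime divisors on $Y$, together with real numbers $c_P>0$ for $P\in\Sigma$ such that
\begin{equation}\label{eq:product}
\sum_{P\in\Sigma}c_P\ord_P(f)=0\qquad\text{for all }f\in K^\times.
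\end{equation}
We write $(\sO_P,\m_P)$ for the local ring of $Y$ at $P$.
Set $\K\coloneqq K^{1/p^\infty}$.
Each $\ord_P$ extends uniquely to $\K$, with valuation ring $\sO_P^{1/p^\infty}$, and \eqref{eq:product} holds for all $f\in\K^\times$.
\end{conv}

By a \textit{bundle} we mean a finite-dimensional $\K$-vector space $V$ together with, for each $P\in\Sigma$, a finitely generated $\sO_P^{1/p^\infty}$-submodule $V_P$ spanning $V$, such that some basis of $V$ generates $V_P$ for all but finitely many $P$.
We call the $V_P$ the \textit{lattices} of $V$.
Finitely generated torsion-free modules over a valuation ring are free.
Hence $V_P$ has a basis adapted to any given flag of $V$.
Subspaces and quotients, with the intersected and the image lattices respectively, are again bundles, as are duals, tensor products, and exterior powers.
A linear map of bundles is \textit{integral} if it preserves the lattices.

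For $0\neq x\in V$, we set
\[
\ord_P(x)\coloneqq\max\{\ord_P(g)\mid x\in gV_P\},\qquad
\deg(x)\coloneqq\sum_{P\in\Sigma}c_P\ord_P(x).
\]
By \eqref{eq:product}, $\deg(x)$ depends only on the line $\K x$.
We define $\deg V$ to be the degree of a generator of $\det V$.
It is additive in short exact sequences, $\deg V^\vee=-\deg V$, and $\deg V\leq\deg W$ whenever there is an integral bijection $V\to W$.
We set
\[
\mumax(V)\coloneqq\sup_{0\neq W\subset V}\frac{\deg W}{\dim W}.
\]
The degrees of the subspaces of $V$ are bounded above.
Indeed, if $L_1,\ldots,L_n$ are the graded pieces of a fixed complete flag, then intersecting the flag with $W$ gives $\deg W\leq\sum_i\max\{0,\deg L_i\}$.
Since $\K$ is perfect, every subspace of the Frobenius pullback $F^*V$ has the form $F^*W$. Therefore
\begin{equation}\label{eq:Frobenius}
\mumax(F^*V)=p\,\mumax(V).
\end{equation}

The next lemma is part of the usual Harder--Narasimhan formalism (cf.~\cite{BC}).

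\begin{lem}\label{lem:HN}
Let $V$ be a bundle with $\mumax(V)>0$.
Then there exists a nonzero subspace $\sA\subset V$ such that $\mumax(\sA^\vee)<0$ and $\mumax(V/\sA)\leq0$.
\end{lem}
\begin{proof}
Let $\delta_r$ be the supremum of the degrees of the $r$-dimensional subspaces, and set $\delta\coloneqq\max_r\delta_r>0$.
Take the least $r$ with $\delta_r=\delta$, and set $\varepsilon\coloneqq\delta-\max_{r'<r}\delta_{r'}>0$.
If $W_1\neq W_2$ have dimension $r$, then the integral bijection $W_1/(W_1\cap W_2)\to(W_1+W_2)/W_2$ gives
\[
\deg W_1+\deg W_2\leq\deg(W_1\cap W_2)+\deg(W_1+W_2)\leq2\delta-\varepsilon.
\]
Hence exactly one $r$-dimensional subspace $\sA$ has degree greater than $\delta-\varepsilon/2$, and so $\deg\sA=\delta$.
Every subspace of $V/\sA$ then has degree at most zero, and every nonzero quotient of $\sA$ has degree at least $\varepsilon$.
\end{proof}

We recall the input from instability theory.
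Let $V_1,\ldots,V_m$ be finite-dimensional vector spaces over a perfect field, $m\geq1$, and let $0\neq x\in W\coloneqq V_1\otimes\cdots\otimes V_m$.
Because of the scalars, $x$ is unstable for $\prod_j\GL(V_j)$.
By \cite[Theorem 4.2]{Kempf}, it has an optimal destabilizing cocharacter, for the standard norm, that is defined over the ground field.
This cocharacter gives gradings $V_j=\bigoplus_{a\in\Z}V_{j,a}$ and $W=\bigoplus_bW_b$.
Let $\overline{x}\in W_b$ be the nonzero component of $x$ of lowest weight.
By \cite[Proposition 1.12]{RR}, $\overline{x}$ is semistable for the Levi subgroup after twisting by the character dual to the cocharacter.
Explicitly, there exist a homogeneous polynomial $f$ on $W_b$ of degree $N>0$ and a rational number $\rho>0$ such that $f(\overline{x})\neq0$ and
\begin{equation}\label{eq:semi-invariant}
f(gy)=\prod_{j,a}\det(g_{j,a})^{\rho a}\cdot f(y)\qquad\text{for }g=(g_{j,a})\in\prod_{j,a}\GL(V_{j,a}).
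\end{equation}
Here and below, $(j,a)$ runs over the indices with $V_{j,a}\neq0$, and the exponents $\rho a$ are integers.

\begin{prop}[cf.~\cite{RR}]\label{prop:tensor}
Let $V_1,\ldots,V_m$ be bundles.
\begin{enumerate}
\item[\textup{(1)}] Every $0\neq x\in V_1\otimes\cdots\otimes V_m$ satisfies $\deg(x)\leq\sum_j\mumax(V_j)$.
\item[\textup{(2)}] If $\mumax(V_1^\vee)+\mumax(V_2^\vee)<0$ and $V_1\otimes V_2\to V$ is an integral surjection onto a nonzero bundle, then $\deg V>0$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove (1) with the notation above.
Since $f$ is a polynomial of degree $N$, applying \eqref{eq:semi-invariant} to the scalars of $\GL(V_{j,a})$ and of $\GL(V_j)$ gives
\begin{equation}\label{eq:weights}
\rho a\geq0,\qquad \sum_a\rho a\dim V_{j,a}=N\quad\text{for every }j.
\end{equation}
We identify $V_{j,a}$ with the bundle $\gr^aV_j\coloneqq V_j^{\geq a}/V_j^{>a}$, where $V_j^{\geq a}\coloneqq\bigoplus_{a'\geq a}V_{j,a'}$.
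Choose bases $e_{j,a}$ of these spaces.
In the resulting coordinates on $W_b$, the space of polynomials of degree $N$ satisfying \eqref{eq:semi-invariant} is defined over $\mathbb{F}_p$.
Thus we may take $f$ with coefficients in $\mathbb{F}_p$, and we now regard it as a fixed polynomial in the coordinates.
If $y$ is the coordinate vector of $\overline{x}$, then by \eqref{eq:semi-invariant} the nonzero element
\[
z\coloneqq f(y)\bigotimes_{j,a}(\det e_{j,a})^{\otimes\rho a}\in\bigotimes_{j,a}(\det\gr^aV_j)^{\otimes\rho a}
\]
does not depend on the bases.
Computing it with bases of the lattices at $P$ adapted to the flags, we get $\ord_P(z)\geq N\ord_P(x)$.
Therefore
\[
N\deg(x)\leq\deg(z)=\sum_j\sum_a\rho a\deg\gr^aV_j.
\]
By \eqref{eq:weights}, for each $j$ we have
\[
\sum_a\rho a\deg\gr^aV_j=\rho\sum_{i\geq1}\deg V_j^{\geq i}
\leq\mumax(V_j)\,\rho\sum_{i\geq1}\dim V_j^{\geq i}=N\mumax(V_j).
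\]
This proves (1).

For (2), let $r=\dim V$.
Dualizing and antisymmetrizing, we obtain an integral injection $\det V^\vee\to(V_1^\vee\otimes V_2^\vee)^{\otimes r}$.
By (1), we have $-\deg V\leq r(\mumax(V_1^\vee)+\mumax(V_2^\vee))<0$.
\end{proof}

\section{Frobenius splittings and negativity of tensors}

In Subsection \ref{subsec:subfields}, we bound the degree of the conormal space of a foliation.
In Subsection \ref{subsec:negativity}, we extend the bound to all tensors and prove Theorem \ref{Introthm:graded}.

\begin{conv}\label{conv:splitting}
In addition to Convention \ref{conv:weights}, let $D$ be a reduced divisor on $Y$, and let $\varphi\colon K\to K$ be a $p^{-1}$-linear map with $\varphi(1)=1$.
For every $P\in\Sigma$, we assume that
\[
\varphi(\sO_P)\subset\sO_P,\qquad\text{and}\qquad\varphi(\m_P)\subset\m_P\ \text{ if }P\subset D.
\]
We write $\Omega$ for the bundle $\Omega^1_K\otimes_K\K$ whose lattices are generated by the stalks $\Omega^1_Y(\log D)_P$.
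Orders $\ord_P$ and degrees of tensors are taken with respect to these lattices.
\end{conv}

\subsection{Subfields of height one}\label{subsec:subfields}

\begin{lem}\label{lem:subfield}
Let $K^p\subset K'\subset K$ be an intermediate field, and let $N\subset\Omega$ be the subspace spanned by the $dg$ with $g\in K'$.
Then $\deg N\leq0$.
\end{lem}
\begin{proof}
Write $[K':K^p]=p^r$. We may assume that $r>0$.
For a $p$-basis $g=(g_1,\ldots,g_r)$ of $K'$ over $K^p$, the form $dg\coloneqq dg_1\wedge\cdots\wedge dg_r$ generates $\det N$.
Using multi-indices, with $\mathbf{1}=(1,\ldots,1)$, we set
\begin{equation}\label{eq:s}
s_g\coloneqq\sum_{\alpha\in\{0,\ldots,p-1\}^r}g^{(p-1)\mathbf{1}-\alpha}\,\varphi(g^\alpha)^p\in K'.
\end{equation}
The monomials $g^\alpha$ are linearly independent over $K^p$ and $\varphi(1)=1$, so $s_g\neq0$.

We first show that the number
\[
n_P\coloneqq\ord_P(s_g)-(p-1)\ord_P(dg)
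\]
does not depend on $g$.
Set $y_i\coloneqq g_i\otimes1-1\otimes g_i$. Then
\[
K'\otimes_{K^p}K'=K'[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p),
\]
where $K'$ acts through the first factor.
Since $(a-b)^{p-1}=\sum_{i=0}^{p-1}a^{p-1-i}b^i$, the element $s_g$ is the image of $(y_1\cdots y_r)^{p-1}$ under the $K'$-linear map $a\otimes b\mapsto a\varphi(b)^p$.
Let $I\coloneqq(y_1,\ldots,y_r)$, so that $I/I^2\cong\Omega^1_{K'/K^p}$.
A change of $p$-basis transforms the $y_i$ modulo $I^2$ by its Jacobian matrix $J$.
We have $I^{r(p-1)+1}=0$, and $\GL_r$ acts on the line $I^{r(p-1)}$ by a character of degree $r(p-1)$, which must be $\det^{p-1}$.
Thus $s_g$ is multiplied by $(\det J)^{p-1}$, while $dg$ is multiplied by $\det J$. Hence $n_P$ is unchanged.

Next, we show that $n_P\geq0$ by choosing $g$ adapted to $P$.
Let $\ell$ and $\ell'$ be the residue fields of $\sO_P$ and $\sO'\coloneqq\sO_P\cap K'$, so that $\ell^p\subset\ell'\subset\ell$.
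Since $\sO_P$ is finite over $\sO_P^p$, so is $\sO'$.
Hence $p^r=e\,[\ell':\ell^p]$, where $e\in\{1,p\}$ is the ramification index of $\sO'$ over $\sO_P^p$.
Recall that $\Omega^1_{Y,P}$ has a basis consisting of $d\pi$, for any uniformizer $\pi$, and the differentials of any lifts of a $p$-basis of $\ell$.
If $P\subset D$, then replacing $d\pi$ by $\dlog\pi$ gives a basis of $\Omega^1_Y(\log D)_P$.

If $e=1$, let $g_1,\ldots,g_r\in\sO'$ lift a $p$-basis of $\ell'$ over $\ell^p$.
If $e=p$, then $\sO'$ contains a uniformizer $g_1$ of $\sO_P$, and we let $g_2,\ldots,g_r\in\sO'$ lift a $p$-basis of $\ell'$ over $\ell^p$.
In both cases, the $dg_i$ form part of a basis of $\Omega^1_{Y,P}$.
In particular, $g$ is a $p$-basis of $K'$ over $K^p$, and $s_g\in\sO_P$ by \eqref{eq:s}.

If $e=1$ or $P\not\subset D$, then $\ord_P(dg)=0$, so $n_P\geq0$.
Suppose that $e=p$ and $P\subset D$. Then $\ord_P(dg)=1$.
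The terms of \eqref{eq:s} with $\alpha_1=0$ are divisible by $g_1^{p-1}$.
The other terms have order at least $p$, because $\varphi(\m_P)\subset\m_P$.
Hence $n_P\geq0$ in this case too.

Finally, fix any $g$ and sum over $P$. By \eqref{eq:product}, we obtain
$0\leq\sum_Pc_Pn_P=-(p-1)\deg N$.
\end{proof}

\subsection{Negativity of tensors}\label{subsec:negativity}

\begin{prop}\label{prop:negativity}
Under Convention \ref{conv:splitting}, we have $\mumax(\Omega)\leq0$.
Consequently, $\deg(\theta)\leq0$ for every $0\neq\theta\in\Omega^{\otimes m}$.
\end{prop}
\begin{proof}
The second assertion follows from the first by Proposition \ref{prop:tensor} (1).
Suppose that $\mumax(\Omega)>0$.
Take $\sA\subset\Omega$ as in Lemma \ref{lem:HN}, and set $\sQ\coloneqq\Omega/\sA$. Then
\begin{equation}\label{eq:slopes}
\mumax(\sA^\vee)<0,\qquad\mumax(\sQ)\leq0.
\end{equation}
In particular, $\deg\sA>0$.
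By Lemma \ref{lem:subfield} with $K'=K$, we have $\sQ\neq0$.

\medskip
\noindent\textit{Step 1: $\sA$ is defined over $K$.}
Let $e_1,\ldots,e_d$ be a basis of $\Omega^1_K$ and $r\coloneqq\dim\sA$.
After reordering, $\sA$ has a basis
\[
a_i=e_i+\sum_{j>r}x_{ij}e_j\qquad(1\leq i\leq r)
\]
with $x_{ij}\in\K$.
Let $q$ be the least power of $p$ such that all $x_{ij}$ lie in $L\coloneqq K^{1/q}$, and suppose that $q>1$.
Write $\sA_L$ and $\sQ_L$ for the corresponding subspace and quotient of $\Omega^1_K\otimes_KL$.

Since $K\subset L^p$, we have the connection $\nabla\coloneqq\mathrm{id}\otimes d$ on $\Omega^1_K\otimes_KL$.
It induces an $L$-linear map
\[
\sA_L\to\sQ_L\otimes_L\Omega^1_L,\qquad a_i\mapsto\sum_{j>r}e_j\otimes dx_{ij}.
\]
Since $\sO_P\subset(\sO_P^{1/q})^p$, the connection sends $M_P\coloneqq\Omega^1_Y(\log D)_P\otimes_{\sO_P}\sO_P^{1/q}$ into $M_P\otimes\Omega^1_{\sO_P^{1/q}}$.
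Extending scalars to $\K$, we therefore obtain an integral map
\[
\sA\otimes\sQ^\vee\to\Omega',
\]
where $\Omega'$ is the bundle $\Omega^1_L\otimes_L\K$ with the lattices generated by $\Omega^1_{\sO_P^{1/q}}$.
Its image $N$ is spanned by the $dx_{ij}$.
By the minimality of $q$, some $x_{ij}$ does not lie in $L^p$, so $N\neq0$.
By \eqref{eq:slopes} and Proposition \ref{prop:tensor} (2), the subspace $N\subset\Omega'$ has positive degree.

On the other hand, Convention \ref{conv:splitting} holds for the normal variety $Y^{1/q}$, with the weights $c_P/q$, the zero divisor, and the map $h\mapsto\varphi(h^q)^{1/q}$ of its function field $L$.
The associated bundle is $\Omega'$, with the same degree function.
Applying Lemma \ref{lem:subfield} to the subfield $L^p(x_{ij})\subset L$ generated by all the $x_{ij}$, we get $\deg N\leq0$.
This contradiction shows that $q=1$.

\medskip
\noindent\textit{Step 2: $\sA$ is the conormal space of a foliation.}
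Let $\sF\subset\Der_k(K)$ be the annihilator of $\sA$.
After extending scalars to $\K$, the spaces $\sF$ and $\Der_k(K)/\sF$ become the bundles $\sQ^\vee$ and $\sA^\vee$.
The dual of $\Omega^1_Y(\log D)_P$ consists of the derivations that preserve $\sO_P$, and also $\m_P$ if $P\subset D$.
It is thus stable under Lie brackets and $p$-th powers.

The bracket induces a $K$-bilinear map $\sF\times\sF\to\Der_k(K)/\sF$.
It defines an element of $\sQ\otimes\sQ\otimes\sA^\vee$ lying in every lattice.
If this element were nonzero, its degree would be nonnegative, contrary to \eqref{eq:slopes} and Proposition \ref{prop:tensor} (1).
Hence $\sF$ is closed under brackets.
By the formulas of Jacobson and Hochschild, $\delta\mapsto\delta^p$ now induces a $K$-linear map $F^*\sF\to\Der_k(K)/\sF$.
It defines an element of $F^*\sQ\otimes\sA^\vee$ lying in every lattice.
By \eqref{eq:Frobenius}, this element vanishes for the same reason.

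Thus $\sF$ is closed under brackets and $p$-th powers.
By Jacobson's correspondence, $\sF=\Der_{K'}(K)$ for a field $K^p\subset K'\subset K$.
Then $\sA$ is spanned by the $dg$ with $g\in K'$, and Lemma \ref{lem:subfield} gives $\deg\sA\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:graded}]
Let $K$ be the fraction field of $R$ and $K_0\subset K$ the subfield of homogeneous fractions of degree zero.
Dividing all degrees by their greatest common divisor, we may assume that $K=K_0(t)$ with $t$ homogeneous of degree one.

Set $Y\coloneqq\Proj R[x_0]$, where $\deg x_0=1$.
This is a normal variety, projective over $\Spec R_0$.
It contains $X$ as the complement of the prime divisor $H\coloneqq V_+(x_0)$, and $H$ dominates $\Spec R_0$.
For $0\neq f\in R$, the number $-\ord_H(f)$ is the largest degree of a nonzero homogeneous component of $f$.
In particular, $\ord_H$ is trivial on $K_0$ and $\ord_H(t)=-1$.
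Let $D$ be the sum of $H$ and the closure of $B$.
Let $\Sigma$ be the set of prime divisors of $Y$ that dominate $\Spec R_0$.
The generic fiber of $Y\to\Spec R_0$ is normal and projective of positive dimension.
Let $c_P$ be the degree of $P$ on this fiber with respect to a fixed ample divisor.
Then \eqref{eq:product} holds.

By $F$-purity at $R_+$, there is a homomorphism $F_*\sO_X((p-1)B)\to\sO_X$ whose value at $1$ does not lie in $R_+$.
Let $\varphi_0$ be its homogeneous component of degree zero.
It sends $R_n$ into $R_{n/p}$, which is zero if $p\nmid n$, and $b\coloneqq\varphi_0(1)$ is a nonzero element of $R_0$.
Let $\varphi\colon K\to K$ be the $p^{-1}$-linear extension of $b^{-1}\varphi_0$.
Since $b$ is a unit at every $P\in\Sigma$, the conditions of Convention \ref{conv:splitting} hold at every $P\in\Sigma$ other than $H$.
For nonzero $f,h\in R$, the equality $\varphi(f/h)=\varphi(fh^{p-1})/h$ gives
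\[
\ord_H\varphi(f/h)\geq\frac1p\ord_H(fh^{p-1})-\ord_H(h)=\frac1p\ord_H(f/h).
\]
Hence the conditions also hold at $H$.

Let $\theta\neq0$ be a tensor on $(X,B)$ of weight $n$.
Then $\ord_P(\theta)\geq0$ for every $P\in\Sigma$ other than $H$.
The lattice at $H$ has a basis consisting of $\dlog t$ and a basis of $\Omega^1_{K_0}$, all of weight zero.
The coefficients of $\theta$ in the induced basis lie in $K_0t^n$, so $\ord_H(\theta)=-n$.
By Proposition \ref{prop:negativity}, we obtain $-nc_H\leq\deg(\theta)\leq0$. Thus $n\geq0$.
\end{proof}

\section{Extension theorem}

\subsection{Proof of Theorems \ref{Introthm:main} and \ref{Introthm:torus}}

\begin{thm}\label{thm:fixed point}
Let $R=\bigoplus_{n\in\Z}R_n$ be a normal graded domain of finite type over $k$ with $R\neq R_0$, and let $B$ be a $\Gm$-stable reduced divisor on $X=\Spec R$.
Let $\xi$ be a prime ideal containing $R_n$ for all $n\neq0$.
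Suppose that one of the following conditions holds:
\begin{enumerate}
\item[\textup{(1)}] $R$ has nonzero homogeneous elements of both positive and negative degree.
\item[\textup{(2)}] $(X,B)$ is $F$-pure at $\xi$.
\end{enumerate}
If logarithmic extension for tensors (resp.~forms) holds at every prime ideal $\mathfrak{q}\subsetneq\xi$, then it holds at $\xi$.
\end{thm}
\begin{proof}
Let $K$ be the fraction field of $R$, and let $v$ be a divisorial valuation with center $\xi$.
The tensors at $\xi$ are generated over $R_\xi$ by homogeneous global tensors, and likewise for forms.
Thus it suffices to show that $v(\theta)\geq0$ for a nonzero global tensor (resp.~form) $\theta$ of some weight $n$.

After possibly reversing the grading, we may assume that $n\geq0$ and that $R$ has a nonzero homogeneous element of positive degree.
This is clear if (1) holds.
If (1) fails, then we may assume that $R$ is nonnegatively graded.
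Since $R_+\subset\xi$, the pair is $F$-pure at $R_+$, and Theorem \ref{Introthm:graded} gives $n\geq0$.

Let $f_1,\ldots,f_N$ be nonzero homogeneous generators of the $k$-algebra $R$, and set
\[
c\coloneqq\min\{v(f_i)/\deg f_i\mid\deg f_i>0\}\in\Q_{>0}.
\]
Let $L\coloneqq K(t)$ be the function field of $X\times\Gm$.
The projection and the action induce embeddings $\iota,a\colon K\to L$, with $a(f)=t^{\deg f}\iota(f)$ for homogeneous $f$.
We have $L=a(K)(t)$. Define a valuation $w$ of $L$ by
\[
w\Bigl(\sum_ja(g_j)t^j\Bigr)\coloneqq\min_j\,(v(g_j)+jc).
\]
By Lemma \ref{lem:valuations}, $w$ is divisorial, $w(a^*\theta)=v(\theta)$, and $u\coloneqq w\circ\iota$ is a divisorial or trivial valuation of $K$.
For $h=\sum_jh_j\in R$ with $h_j\in R_j$, we have $\iota(h)=\sum_ja(h_j)t^{-j}$. Hence
\begin{equation}\label{eq:twist}
u(h)=\min_j\,(v(h_j)-jc).
\end{equation}

By the choice of $c$, we have $u(f_i)\geq0$ for all $i$. Thus $u$ has a center $\mathfrak{q}$ on $X$.
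If $h\in\mathfrak{q}$, then $v(h_0)>0$ by \eqref{eq:twist}, while $h_j\in\xi$ for $j\neq0$ by assumption.
Hence $\mathfrak{q}\subset\xi$.
A generator attaining the minimum $c$ lies in $\xi$ but not in $\mathfrak{q}$.
Therefore $\mathfrak{q}\subsetneq\xi$, and logarithmic extension holds at $\mathfrak{q}$.

Let $U\subset X$ be the log smooth locus, which is $\Gm$-stable.
The pullback $a^*\theta$ is a tensor on $(U\times\Gm,B\times\Gm)$.
Since $\theta$ has weight $n$, the tensor $t^{-n}a^*\theta$ is invariant under translations of the factor $\Gm$.
We decompose it according to
\[
\Omega^1_{U\times\Gm}(\log (B\times\Gm))=\mathrm{pr}_1^*\Omega^1_U(\log B)\oplus\sO\cdot\dlog t.
\]
By the invariance, each summand has the form
\[
\iota^*\theta'\otimes(\dlog t)^{\otimes l}
\]
up to a permutation of the factors, where $\theta'$ is a global tensor on $(X,B)$.
If $\theta$ is a form, then we have instead $t^{-n}a^*\theta=\iota^*\theta'+\dlog t\wedge\iota^*\theta''$ with global forms $\theta'$ and $\theta''$ on $(X,B)$.

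By Lemma \ref{lem:valuations} (1) and logarithmic extension at $\mathfrak{q}$, we have $w(\iota^*\theta')\geq u(\theta')\geq0$, and the same holds for $\theta''$.
Since $\dlog t\in\Lambda_w$, we conclude that
\[
v(\theta)=w(a^*\theta)\geq w(t^n)=nc\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:main}]
We prove (1).
Take $(X_1,B_1,\xi)$ as in Definition \ref{def:Gm-point}, and an irreducible common \'etale neighborhood $(X',\eta')$.
Then $(X_1,B_1)$ is $F$-pure at $\xi$.
By going down, a proper generization $\mathfrak{q}$ of $\xi$ lifts to a proper generization of $\eta'$.
The image of this lift in $X$ is a proper generization of $\eta$, because \'etale morphisms preserve the dimensions of local rings.
By Lemma \ref{lem:local} (3), logarithmic extension holds at $\mathfrak{q}$.
It therefore holds at $\xi$ by Theorem \ref{thm:fixed point}, and at $\eta$ by Lemma \ref{lem:local} (3).

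For (2), logarithmic extension holds at every point $\eta$ by induction on $\dim\sO_{X,\eta}$, using (1) and Lemma \ref{lem:local} (1).
We conclude by Lemma \ref{lem:local} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:torus}]
By Theorem \ref{Introthm:main} (2), it suffices to show that every $\eta\in Z$ is a $\Gm$-point.
By Sumihiro's theorem \cite{Sumihiro}, $\eta$ has a $T$-stable affine open neighborhood $\Spec R$.
Let $\mathfrak{p}$ be the prime ideal generated by the $T$-eigenvectors in the prime ideal $\eta$.
Since $Z$ is $T$-stable, we have $V(\mathfrak{p})\subset Z$.
Eigenvectors of $R/\mathfrak{p}$ with linearly independent weights are algebraically independent.
Hence the weights of $R/\mathfrak{p}$ generate a group of rank at most $\dim Z<\dim T$.
Choose a nonzero cocharacter of $T$ orthogonal to this group.
The induced $\Z$-grading of $R$ is nontrivial because the action is faithful, and $R_n\subset\mathfrak{p}\subset\eta$ for all $n\neq0$.
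Thus $\eta$ is a $\Gm$-point.

The inequality $\dim Z<\dim T$ is clear in case (2). In case (1), it follows from $\dim Z\leq\dim X-2$.
\end{proof}

The next example shows that the inequality in Theorem \ref{Introthm:torus} is sharp.
The existence of $F$-pure threefolds in characteristic two on which one-forms do not extend is due to Kawakami \cite[Theorem D]{Kaw26}.
We give an equation only to exhibit a torus action on such a threefold.

\begin{eg}\label{eg:sharp}
Let $p=2$, and let $X\subset\Spec k[u,x,y,z]$ be defined by
\[
f=z^2+xyz+ux^2+y^3.
\]
This polynomial is homogeneous for the weights $(4,1,2,3)$, so $\Gm$ acts faithfully on $X$.
We have
\[
df=x^2\,du+yz\,dx+(y^2+xz)\,dy+xy\,dz.
\]
Hence the singular locus is the line $Z=\{x=y=z=0\}$, and $X$ is normal.
Since $f\notin(u^2,x^2,y^2,z^2)$, Fedder's criterion \cite{Fedder} shows that $X$ is $F$-pure at the origin. By the grading, it is $F$-pure everywhere.

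Multiplying $df=0$ by $1/(x^2y)+z/(xy^3)$ and using $f=0$, we obtain
\begin{align*}
\omega&\coloneqq\Bigl(\frac z{x^2}+\frac yx\Bigr)dx+\frac y{x^2}\,dy+\frac{dz}x\\
&=\Bigl(\frac1y+\frac{xz}{y^3}\Bigr)du+\Bigl(\frac zy+\frac{ux}{y^2}\Bigr)dx+\frac{z^2}{y^3}\,dy+\frac z{y^2}\,dz.
\end{align*}
Thus $\omega$ is regular on $X\setminus Z$.
Set $s\coloneqq z/x$. The function field of $X$ is $k(s,x,y)$, and $u=s^2+ys+y^3/x^2$.
Let $v$ be the monomial valuation that is trivial on $k(s)$ and satisfies $v(x)=3$ and $v(y)=2$.
It has a center on $X$.
By Lemma \ref{lem:valuations} (2), it is divisorial, and $ds$, $\dlog x$, $\dlog y$ form a basis of $\Lambda_v$.
Since
\[
\omega=ds+y\dlog x+\frac{y^2}{x^2}\dlog y,
\]
we have $v(\omega)=-2$.
Hence logarithmic extension fails, with $\dim Z=\dim T=1$.
\end{eg}

\subsection{Proof of Theorem \ref{Introthm:Schubert}}
In both cases, we verify the hypotheses of Theorem \ref{Introthm:main} (2) using the standard transversal slices.

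\begin{proof}[Proof of Theorem \ref{Introthm:Schubert} \textup{(1)}]
Schubert varieties are normal, and $G/P$ has a Frobenius splitting compatible with all of them \cite[Theorems 3.2.2 and 2.2.5]{BK}.
Hence $(X,B)$ is $F$-pure.

Fix a maximal torus $T$ in the Borel subgroup of $P$ that defines the Schubert cells.
Let $U$ and $U^-$ be the unipotent radicals of this Borel subgroup and of its opposite, and let $U_P^-$ be that of the opposite parabolic subgroup.
The open cell of $X$ is smooth and disjoint from $B$.
Let $C=U\sigma P/P$ be any other cell of $X$, where $\sigma$ normalizes $T$, and set $U_\sigma\coloneqq\sigma U_P^-\sigma^{-1}$.
As in \cite[Lemma A.4]{KL}, the map
\[
(U_\sigma\cap U)\times(U_\sigma\cap U^-)\to G/P,\qquad(g,h)\mapsto gh\sigma P
\]
is a $T$-equivariant open immersion, and it identifies $(U_\sigma\cap U)\times\{1\}$ with $C$.
Since $X$ and $B$ are stable under $U$ and $T$, their intersections with this open set have the form $C\times S$ and $C\times B_S$.
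Here $S\subset U_\sigma\cap U^-$ is a $T$-stable normal affine variety of positive dimension containing $1$, and $B_S$ is a $T$-stable reduced divisor on $S$.

A regular cocharacter of $T$ has $1$ as its only fixed point on $S$.
Let $\Gm$ act on $C\times S$ through this cocharacter on $S$ and trivially on $C$.
This action is nontrivial, preserves $C\times B_S$, and fixes $C\times\{1\}$.
Thus every point of $C$ is a $\Gm$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:Schubert} \textup{(2)}]
The variety $X$ is normal \cite{Donkin} and Frobenius split \cite{MvdK}.
It is a finite union of orbits of $G=\GL_n$ in $\mathfrak{g}=\mathfrak{gl}_n$.
Let $e\in X$ be a closed point outside the open orbit. We show that every point of the orbit $G\cdot e$ is a $\Gm$-point.

The Jordan form of $e$ gives a cocharacter $\lambda$ with $\Ad(\lambda(t))e=t^2e$, such that the centralizer $\mathfrak{g}_e$ has only nonnegative $\lambda$-weights (see \cite[Section 3]{Jantzen}).
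The subspace $[\mathfrak{g},e]$ is the orthogonal complement of $\mathfrak{g}_e$ for the trace form, so it contains all the positive weight spaces.
Let $\mathfrak{s}$ be a $\lambda$-stable complement of $[\mathfrak{g},e]$. It has only nonpositive weights.
Hence the action $t\cdot x\coloneqq t^2\Ad(\lambda(t))^{-1}x$ preserves $X$ and contracts $e+\mathfrak{s}$ to $e$.

Choose a smooth affine locally closed subvariety $H\subset G$ through $1$ whose tangent space is a complement of $\mathfrak{g}_e$.
The map
\[
H\times(e+\mathfrak{s})\to\mathfrak{g},\qquad(h,x)\mapsto\Ad(h)x
\]
is \'etale at $(1,e)$. After shrinking $H$, it is \'etale along $H\times\{e\}$, and $H\times\{e\}$ maps onto an open subset of $G\cdot e$.
Since $X$ is $G$-stable, its preimage is $H\times S$, where $S$ is the scheme-theoretic intersection $X\cap(e+\mathfrak{s})$.
Thus $S$ is normal at $e$.
As $\Gm$ contracts $S$ to $e$, the scheme $S$ is connected and normal everywhere.
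It is therefore a normal affine variety, of dimension $\dim X-\dim G\cdot e>0$.

Letting $\Gm$ act on the second factor of $H\times S$, we see that every point of a nonempty open subset of $G\cdot e$ is a $\Gm$-point of $X$.
The $G(k)$-translates of this subset cover the orbit, and we conclude.
\end{proof}

\begin{thebibliography}{GKKP11}

\bibitem[BC13]{BC}
J.-B. Bost and H. Chen, \emph{Concerning the semistability of tensor products in Arakelov geometry}, J. Math. Pures Appl. \textbf{99} (2013), 436--488.

\bibitem[BK05]{BK}
M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Don90]{Donkin}
S. Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. \textbf{101} (1990), 717--736.

\bibitem[Fed83]{Fedder}
R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

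\bibitem[Fle88]{Flenner}
H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. \textbf{94} (1988), 317--326.

\bibitem[GKKP11]{GKKP}
D. Greb, S. Kebekus, S. J. Kov\'acs, and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[Gra21]{Graf}
P. Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. \textbf{104} (2021), 2208--2239.

\bibitem[Jan04]{Jantzen}
J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem[Kaw22]{Kaw22}
T. Kawakami, \emph{Extendability of differential forms via Cartier operators}, arXiv:2207.13967.

\bibitem[Kaw26]{Kaw26}
T. Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[Kem78]{Kempf}
G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

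\bibitem[KL79]{KL}
D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KS21]{KS21}
S. Kebekus and C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[KS25]{KS25}
T. Kawakami and K. Sato, \emph{Extending one-forms on $F$-regular singularities}, arXiv:2502.17148.

\bibitem[KW26]{KW26}
T. Kawakami and J. Witaszek, \emph{Higher $F$-rational singularities}, arXiv:2604.12362.

\bibitem[Lan15]{Langer}
A. Langer, \emph{Generic positivity and foliations in positive characteristic}, Adv. Math. \textbf{277} (2015), 1--23.

\bibitem[Li22]{Li}
C. Li, \emph{$\mathbb{G}$-uniform stability and K\"ahler--Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022), 661--744.

\bibitem[Miy87]{Miyaoka}
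Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987, 245--268.

\bibitem[MvdK92]{MvdK}
V. B. Mehta and W. van der Kallen, \emph{A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. \textbf{84} (1992), 211--221.

\bibitem[Pet25]{Petrov}
A. Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, preprint, 2025.

\bibitem[RR84]{RR}
S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[Sum74]{Sumihiro}
H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Tem16]{Temkin}
M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285.

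\end{thebibliography}

\end{document}
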